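# A short proof of the biequivalence between étale groupoids and inverse quantal frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resende proved that the bicategory of localic étale groupoids and bi-actions is biequivalent to the bicategory of inverse quantal frames and bilocales. We give a short proof from basic locale theory. Passing to direct images turns fibre products into tensor products, and coequalizers of locales into coequalizers of sup-lattices. Together with one explicit adjunction, this yields the whole theorem, including the correspondences for objects and for actions that the original proof imports from earlier papers.

## 1. Introduction

### The known proof

The biequivalence is due to Resende [R15]. Its proof has three stages.

1. **Objects.** Localic étale groupoids correspond to inverse quantal frames [R07]. This uses the theory of supported quantales and the join completion $\mathcal L^\vee$ of inverse semigroups. One step, multiplicativity, was simplified in [R12].
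2. **1-cells and 2-cells.** One-sided actions correspond to quantale modules [R12, Theorem 3.21]. Bi-actions are treated in [R15, §5.2], with a further calculation for the invariance of the anchor maps.
3. **Composition.** This takes four successive results [R15, §4]. Orbit locales are described by invariant elements. A diagonal quantale action is constructed using $\mathcal L^\vee$. The groupoid tensor product is identified with the orbit locale of that action. Finally, its invariant elements are identified with the module tensor product.

Quijano and Resende [QR] build on this theory to extend the theorem to étale-covered groupoids. Kudryavtseva and Lawson [KL] extend the first stage to étale categories. I know of no simpler proof of the biequivalence in the literature.

### What is new

The theorem is Resende's, in its full generality. The contribution is a proof with two simplifications.

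* **Stage 3 becomes formal.** The two tensor products are the coequalizers of a pair of locale maps and of the pair of their direct images. Such coequalizers always agree (Lemma 7). This replaces all four results above. Orbit locales, invariant elements, the diagonal action and $\mathcal L^\vee$ are not needed.
* **Stages 1 and 2 become one argument.** We work with spans throughout, so the anchor axioms just say that actions are maps of spans. One translation rule (Lemma 1) and one adjunction (Lemma 4) then give both the bi-action of a bilocale and the groupoid of a quantale. The inverse law is a short calculation.

We also check that the induced actions, horizontal composites, associators and unitors agree, which [R15] leaves implicit.

No result about groupoid quantales is assumed. A reader who grants the object correspondence, as [R15] does, can skip Proposition 2, Lemma 3 and Proposition 5.

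Several ingredients are known, and are proved again here. Formula (3), and its use for multiplicativity, come from [R12, Lemma 3.15]. The elementary quantale identities, and the use of direct images to compare associative laws, come from [R07, R12, R15]. Lemma 7 is an instance of the self-duality of sup-lattices [JT]; see [M, §2] for related facts about coequalizers. What is new about Lemma 7 is its direct application to the two action maps.

## 2. Definitions and statement

### Locales

A locale and its frame are denoted by the same letter, and the top element is $1$. A map $f:X\to Y$ is a frame homomorphism $f^*:Y\to X$. A left adjoint of $f^*$, if there is one, is the *direct image* $f_!$.

Modules and tensor products are taken in the category $\mathbf{SL}$ of complete lattices and join-preserving maps. All modules are unital. A frame is regarded as a monoid under $\wedge$.

We use the following standard facts ([JT], [J, Part C]).

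**(F1)** A map $p:X\to B$ is the same as a $B$-module structure on the frame $X$ satisfying the *anchor condition* $bx=b1\wedge x$. The correspondence is $bx=p^*(b)\wedge x$. A map $f$ lies over $B$ if and only if $f^*$ is $B$-linear. The pullback $X\times_BY$ has frame $X\otimes_BY$, with $x\otimes y=\pi_1^*x\wedge\pi_2^*y$. Thus
$$(f\times g)^*=f^*\otimes g^*,\qquad \langle f,g\rangle^*(x\otimes y)=f^*x\wedge g^*y .$$

**(F2)** A map is *open* if it has a direct image satisfying $f_!(f^*y\wedge x)=y\wedge f_!x$. Open maps are stable under composition and pullback. A *local homeomorphism* is a map that restricts to an open embedding on each member of an open cover. Local homeomorphisms are open, and their sections are open embeddings.

A *span* from $A$ to $B$ is a locale with maps to $A$ and $B$, called its anchors. By (F1), it is a frame with an $A$-$B$-bimodule structure satisfying the anchor condition on both sides. A *map of spans* is a map commuting with both anchors.

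### The bicategory $\mathbf{Gpd}$

A localic groupoid $G$ consists of a span $G_1$ from $G_0$ to $G_0$, with left anchor $d$ and right anchor $r$, and maps of spans
$$m:G_1\times_{G_0}G_1\to G_1,\qquad u:G_0\to G_1$$
satisfying the associative and unit laws. It also has an inversion $i:G_1\to G_1$ with
$$i^2=\mathrm{id},\qquad di=r,\qquad m\langle \mathrm{id},i\rangle=ud,\qquad m\langle i,\mathrm{id}\rangle=ur .$$
It is *étale* if $d$ is a local homeomorphism. Étale groupoids are the objects of $\mathbf{Gpd}$.

A 1-cell is a *$G$-$H$-bi-action*. This is a span $X$ from $G_0$ to $H_0$ with maps of spans
$$\alpha:G_1\times_{G_0}X\to X,\qquad \beta:X\times_{H_0}H_1\to X$$
that are unital, associative and commute with each other. The 2-cells are the equivariant maps of spans. The identity 1-cell of $G$ is $G_1$.

The composite of a $G$-$H$-bi-action $X$ and an $H$-$K$-bi-action $Y$ is the coequalizer of $\beta_X\times\mathrm{id}$ and $\mathrm{id}\times\alpha_Y$ in locales:
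$$X\times_{H_0}H_1\times_{H_0}Y\ \rightrightarrows\ X\times_{H_0}Y\ \xrightarrow{\ \kappa\ }\ X\times_HY. \tag{1}$$
It carries the unique bi-action making $\kappa$ equivariant. The remaining structure is induced on these quotients: the horizontal composite of 2-cells $\varphi,\psi$ by $\varphi\times\psi$, the unitors by the action maps, and the associator by the identity of $X\times_{H_0}Y\times_{K_0}Z$. The proof will also show that these induced structures exist.

### The bicategory $\mathbf{IQLoc}$

A *unital involutive quantale* is a monoid $Q$ in $\mathbf{SL}$, with unit $e$, together with a join-preserving involution $a\mapsto a^\dagger$ that reverses products. Put
$$Q_0=\{b: b\le e\},\qquad I=I(Q)=\{s: ss^\dagger\le e,\ s^\dagger s\le e\}.$$
The elements of $I$ are the *partial units*. We call $Q$ an *inverse quantal frame* if it is a frame and, for all $a\in Q$,
$$\text{(Q1)}\ \ a1\wedge e=aa^\dagger\wedge e,\qquad \text{(Q2)}\ \ (a1\wedge e)a=a,\qquad \text{(Q3)}\ \ \textstyle\bigvee I=1 .$$
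These are the objects of $\mathbf{IQLoc}$.

A 1-cell is a *$Q$-$R$-bilocale*. This is a frame $X$ with a $Q$-$R$-bimodule structure such that
$$bx=b1\wedge x,\qquad xc=1c\wedge x\qquad(b\in Q_0,\ c\in R_0).$$
The 2-cells are the locale maps whose inverse images are bimodule homomorphisms. Composition is the module tensor product $X\otimes_RY$, with its usual associators and unitors.

**Theorem (Resende).** *Taking direct images of multiplications and actions defines a homomorphism of bicategories $\mathcal O:\mathbf{Gpd}\to\mathbf{IQLoc}$. It is surjective on objects and an isomorphism on every hom-category. In particular, it is a biequivalence.*

## 3. Direct images

Call a map of spans *admissible* if it has a direct image which is a bimodule homomorphism. By (F2), open maps of spans are admissible. Since adjoints determine each other, an admissible map is determined by its direct image.

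**Lemma 1.** *Composites and fibre products of admissible maps are admissible, and*
$$(gf)_!=g_!f_!,\qquad (f\times_Bg)_!=f_!\otimes_Bg_! .$$

*Proof.* Adjunctions compose, which gives the first formula. For the second, $f_!\otimes_Bg_!$ is a well-defined bimodule homomorphism. It is left adjoint to $f^*\otimes_Bg^*$, because the unit and counit inequalities hold on pure tensors and hence on their joins. ∎

Suppose $m,u,\alpha,\beta$ are admissible maps with the domains and codomains given in §2, with no laws assumed. Write
$$aa'=m_!(a\otimes a'),\qquad ax=\alpha_!(a\otimes x),\qquad xc=\beta_!(x\otimes c),$$
and let $p$ be the left anchor of $X$. Lemma 1 gives the following dictionary, where the equations on the right are required for all elements:
$$\begin{aligned}
\alpha(m\times\mathrm{id})=\alpha(\mathrm{id}\times\alpha)&\iff (aa')x=a(a'x),\\
\beta(\alpha\times\mathrm{id})=\alpha(\mathrm{id}\times\beta)&\iff (ax)c=a(xc),\\
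\alpha(u\times\mathrm{id})=\mathrm{id}&\iff u_!(b)\,x=p^*(b)\wedge x .
\end{aligned}\tag{2}$$
In the last line $G_0\times_{G_0}X$ is identified with $X$. The mirror images of these equivalences hold for right actions.

**Definition of $\mathcal O$.** Every action of an étale groupoid is an open map. Indeed, $\alpha=\pi_2\tau$, where
$$\tau(g,x)=(g^{-1},gx)$$
on generalized points. The map $\tau$ is its own inverse, and $\pi_2$ is a pullback of the open map $r=di$. In the same way $\beta$ and $m$ are open. The section $u$ of $d$ is an open embedding. So (2) applies.

Put $e=u_!(1)$, and identify $G_0$ with $\{b:b\le e\}$ by $u_!$. Taking $X=G_1$ in (2) shows that $G_1$ is a quantale with unit $e$. We denote it by $\mathcal O(G)$.

Put $a^\dagger=i_!a=i^*a$. We have $im=m\sigma$ for the involution $\sigma(g,h)=(h^{-1},g^{-1})$. Taking direct images gives $(aa')^\dagger=a'^\dagger a^\dagger$.

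By (2), every $G$-$H$-bi-action $X$ is an $\mathcal O(G)$-$\mathcal O(H)$-bimodule, which we denote by $\mathcal O(X)$. The last line of (2) says that the elements below the units act through the anchors. So both anchor conditions hold, in particular for $X=G_1$. On 2-cells we put $\mathcal O(f)=f$, which Proposition 6 will justify.

## 4. Objects

**Proposition 2.** *If $G$ is étale, then $\mathcal O(G)$ is an inverse quantal frame.*

*Proof.* Given $a$, put $b=u_!d_!a\le e$. Then $ba=d^*d_!a\wedge a=a$. Also
$$a=\langle \mathrm{id},i\rangle^*(a\otimes a^\dagger)\le\langle \mathrm{id},i\rangle^*m^*(aa^\dagger)=d^*u^*(aa^\dagger),$$
so $b\le aa^\dagger$. Hence
$$b\le aa^\dagger\wedge e\le a1\wedge e=ba1\wedge e\le b1\wedge e=be=b .$$
This proves (Q1) and (Q2).

The opens $s$ on which both $d$ and $r$ are monic cover $G_1$. Fix such an $s$. On the open sublocale $s\otimes s^\dagger$, the maps $\pi_1$ and $i\pi_2$ land in $s$ and have the same composite with $r$, so they are equal. There, $m=ud\pi_1$ lands in $e$. Thus $s\otimes s^\dagger\le m^*e$, that is, $ss^\dagger\le e$. Symmetrically $s^\dagger s\le e$. This proves (Q3). ∎

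**Lemma 3.** *Let $Q$ be an inverse quantal frame.*

(a) *Every element is a join of partial units, and $ss^\dagger s=s$ for $s\in I$.*

(b) *For $b,c\in Q_0$ we have $b^\dagger=b$ and $bc=b\wedge c$.*

(c) *$Q$ is a $Q$-$Q$-bilocale.*

(d) *If $z\le s\in I$, then $ss^\dagger z=z=zs^\dagger s$.*

*Proof.* (Q1) and (Q2) give $a\le aa^\dagger a$ for all $a$.

(a) By (Q3), $a=\bigvee_{s\in I}a\wedge s$, and each $a\wedge s$ lies in $I$. Also $s\le ss^\dagger s\le s$.

(b) From $b\le bb^\dagger b$ we get $b\le b^\dagger$ and $b\le bb$. So $b=b^\dagger$, and $b\wedge c\le(b\wedge c)^2\le bc\le b\wedge c$.

(c) Let $b\in Q_0$ and $x=b1\wedge a$. Clearly $ba\le x$. Conversely, $x1\wedge e\le b1\wedge e=b$ by (Q1) and (b). So $x=(x1\wedge e)x\le ba$. The involution gives the right anchor condition.

(d) By (a), $z\le ss^\dagger1$ and $z\le 1s^\dagger s$. Now apply (c). ∎

By (b) and (F1), a $Q$-$R$-bilocale is a span from $Q_0$ to $R_0$. The next lemma lets us read (2) from right to left.

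**Lemma 4.** *Let $X$ be a $Q$-$R$-bilocale. The module action $\mu:Q\otimes_{Q_0}X\to X$ is the direct image of an admissible map $\alpha:Q\times_{Q_0}X\to X$, given by*
$$\alpha^*(x)=\bigvee_{s\in I}s\otimes s^\dagger x. \tag{3}$$
*The mirror statement holds for the action of $R$.*

*Proof.* Let $\rho(x)$ be the right side of (3). Then $\rho$ preserves joins, and $\mu\rho(x)=\bigvee_s ss^\dagger x\le x$. For $s\in I$,
$$s\otimes x=s(s^\dagger s)\otimes x=s\otimes s^\dagger sx\le\rho\mu(s\otimes x).$$
These tensors generate under joins, so $\mu$ is left adjoint to $\rho$. Hence $\rho$ also preserves meets, and is a frame homomorphism.

It remains to check linearity. Clearly $\mu$ is a bimodule homomorphism and $\rho$ is right $R_0$-linear. For $b\in Q_0$ and $s\in I$, put $c=s^\dagger bs\in Q_0$. Since $b$ commutes with $ss^\dagger$, we have $sc=bs$ and $cs^\dagger=s^\dagger b$. Thus $bs\otimes s^\dagger x=s\otimes s^\dagger bx$, and $\rho$ is left $Q_0$-linear. ∎

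**Proposition 5.** *Every inverse quantal frame $Q$ equals $\mathcal O(G)$ for an étale groupoid $G$.*

*Proof.* Let $G_0=Q_0$, and let $G_1$ be the span $Q$, so that $d^*b=b1$ and $r^*b=1b$. Lemma 4 with $X=Q$ gives $m$. Let $u$ be the open embedding with $u^*a=a\wedge e$. It is a map of spans, since $b1\wedge e=b=1b\wedge e$. By (2), the associative and unit laws hold.

Define $i^*a=a^\dagger$. Then $i^2=\mathrm{id}$ and $di=r$. For $s\in I$, Lemma 3(d) gives
$$s\wedge sa=ss^\dagger(s\wedge sa)\le s(e\wedge a)\le s\wedge sa .$$
Applying this to $s^\dagger$ and using (3), we obtain
$$\langle i,\mathrm{id}\rangle^*m^*(a)=\bigvee_{s\in I}s^\dagger\wedge s^\dagger a=\bigvee_{s\in I}s^\dagger(e\wedge a)=1(e\wedge a)=r^*u^*(a).$$
So $m\langle i,\mathrm{id}\rangle=ur$. Precomposing with $i$ gives the other inverse law.

For $s\in I$, the restriction of $d$ to $s$ has inverse image
$$b\mapsto b1\wedge s=bs=(b\wedge ss^\dagger)s .$$
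By Lemma 3, $b\mapsto bs$ is an order isomorphism from $\{b:b\le ss^\dagger\}$ to $\{z:z\le s\}$, with inverse $z\mapsto zs^\dagger$. So $d$ maps the open sublocale $s$ isomorphically onto the open sublocale $ss^\dagger$. By (Q3), $G$ is étale. By construction, $\mathcal O(G)=Q$. ∎

## 5. Hom-categories

From now on $G,H,K$ are étale groupoids with quantales $Q,R,S$.

**Proposition 6.** *$\mathcal O$ is an isomorphism from the category of $G$-$H$-bi-actions to the category of $Q$-$R$-bilocales.*

*Proof.* A bi-action is determined by its bilocale: the anchors by (F1), and the actions by their direct images. Conversely, given a bilocale, Lemma 4 provides admissible maps $\alpha$ and $\beta$. By (2) they form a bi-action. So $\mathcal O$ is bijective on 1-cells.

Let $f:X\to Y$ be a locale map between bi-actions. We must show that $f$ is equivariant if and only if $f^*$ is a bimodule homomorphism. Either condition makes $f$ a map of spans, so assume this. By symmetry it suffices to treat the left action, for which equivariance reads
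$$\alpha^*f^*=(\mathrm{id}\otimes f^*)\,\alpha^*. \tag{4}$$

If $f^*$ is $Q$-linear, then (4) is immediate from (3).

Conversely, assume (4). From $a\otimes y\le\alpha^*(ay)$ we get $a\otimes f^*y\le\alpha^*f^*(ay)$, that is, $af^*(y)\le f^*(ay)$. Since $f^*$ is $Q_0$-linear, for $s\in I$ this gives
$$f^*(sy)=ss^\dagger f^*(sy)\le sf^*(s^\dagger sy)\le sf^*(y)\le f^*(sy).$$
So $f^*$ commutes with the partial units, and hence with all of $Q$. ∎

## 6. Composition

**Lemma 7.** *Let $f,g:W\to P$ be locale maps with direct images, and let $\pi:P\to T$ be the coequalizer of $f_!,g_!$ in $\mathbf{SL}$. Then $T$ is a frame, and $\pi$ is the direct image of a map $\kappa:P\to T$ which is the coequalizer of $f,g$ in locales. Moreover $\pi\kappa^*=\mathrm{id}$.*

*Proof.* Reversing orders and passing to right adjoints is a self-duality of $\mathbf{SL}$, so it takes coequalizers to equalizers. The right adjoint $\kappa^*$ of $\pi$ is therefore an order isomorphism from $T$ onto
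$$\{\xi\in P: f^*\xi=g^*\xi\}.$$
This set is a subframe of $P$, and it is the equalizer of $f^*,g^*$ in frames. Finally, $\kappa^*\pi\kappa^*=\kappa^*$ and $\kappa^*$ is injective. ∎

**Proposition 8.** *Let $X$ be a $G$-$H$-bi-action and $Y$ an $H$-$K$-bi-action. The coequalizer (1) can be taken to be $X\otimes_RY$, with $\kappa_!(x\otimes y)=x\otimes y$. It has a unique bi-action making $\kappa$ equivariant, and the corresponding bimodule structure is the usual one.*

*Proof.* Call the parallel maps in (1) $f$ and $g$. By Lemma 1,
$$f_!(x\otimes c\otimes y)=xc\otimes y,\qquad g_!(x\otimes c\otimes y)=x\otimes cy .$$
Their coequalizer in $\mathbf{SL}$ is the canonical map $\pi:X\otimes_{R_0}Y\to X\otimes_RY$. Lemma 7 gives the first assertion.

The first two locales in (1) are $G$-$K$-bi-actions through their outer factors. By Lemma 1 their bimodule structures are the usual ones. The maps $f,g$ are equivariant, so $f^*,g^*$ are bimodule homomorphisms by Proposition 6. Their equalizer, which is the image of $\kappa^*$, is therefore a sub-bimodule. The restriction of the bimodule homomorphism $\pi$ to this image is inverse to $\kappa^*$. So $\kappa^*$ is a bimodule homomorphism.

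Thus $\kappa^*$ embeds $X\otimes_RY$ in the bilocale $X\otimes_{R_0}Y$, both as a frame and as a bimodule. Hence $X\otimes_RY$ is a bilocale. Since $\kappa^*$ is injective, no other bimodule structure makes it a homomorphism. Proposition 6 translates this into the second assertion. ∎

**Proof of the Theorem.** By Propositions 2, 5 and 6, $\mathcal O$ is well defined, surjective on objects and an isomorphism on hom-categories. It preserves identity 1-cells. With the coequalizers chosen as in Proposition 8, it also preserves composites of 1-cells, and each $\kappa$ is admissible. It remains to compare the rest of the structure.

*Horizontal composition.* Let $\varphi:X\to X'$ and $\psi:Y\to Y'$ be 2-cells. Their composite $h$ in $\mathbf{Gpd}$ is defined by $h\kappa=\kappa'(\varphi\times\psi)$. Therefore
$$h^*=\pi\kappa^*h^*=\pi(\varphi^*\otimes_{R_0}\psi^*)\kappa'^*=(\varphi^*\otimes_R\psi^*)\pi'\kappa'^*=\varphi^*\otimes_R\psi^* .$$
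So $h$ is a 2-cell, and it is their composite in $\mathbf{IQLoc}$.

*Unitors and associators.* A bimodule isomorphism between bilocales is an order isomorphism, so it is the direct image of an invertible 2-cell. Let $\lambda$, $\lambda'$ and $\theta$ be the 2-cells obtained in this way from the two unitors and the associator of the module tensor product. Then
$$\lambda\kappa=\alpha,\qquad \lambda'\kappa=\beta,\qquad \theta\,\kappa(\kappa\times\mathrm{id})=\kappa(\mathrm{id}\times\kappa).$$
Indeed, by Lemma 1 the two sides of each equation have the same direct image, namely
$$a\otimes x\mapsto ax,\qquad x\otimes c\mapsto xc,\qquad x\otimes y\otimes z\mapsto x\otimes(y\otimes z).$$
These are the equations that define the unitors and associator of $\mathbf{Gpd}$. Their solutions are unique, because $\kappa$ and $\kappa(\kappa\times\mathrm{id})$ have surjective direct images and so are epimorphisms.

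Thus $\mathcal O$ preserves all the bicategorical structure strictly. Any other choice of coequalizers changes the composites only by canonical isomorphisms. A homomorphism of bicategories that is surjective on objects and an equivalence on each hom-category is a biequivalence [L]. ∎

## References

[J] P. T. Johnstone, *Sketches of an Elephant: A Topos Theory Compendium*, vol. 2, Oxford University Press, 2002.

[JT] A. Joyal and M. Tierney, *An extension of the Galois theory of Grothendieck*, Mem. Amer. Math. Soc. 51 (1984), no. 309.

[KL] G. Kudryavtseva and M. V. Lawson, *A perspective on non-commutative frame theory*, arXiv:1404.6516.

[L] T. Leinster, *Basic bicategories*, arXiv:math/9810017.

[M] G. Manuell, *Presenting quotient locales*, arXiv:2207.05116.

[QR] J. P. Quijano and P. Resende, *Actions of étale-covered groupoids*, arXiv:2002.02294.

[R07] P. Resende, *Étale groupoids and their quantales*, Adv. Math. 208 (2007), 147–209; arXiv:math/0412478.

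[R12] P. Resende, *Groupoid sheaves as quantale sheaves*, J. Pure Appl. Algebra 216 (2012), 41–70; arXiv:0807.4848.

[R15] P. Resende, *Functoriality of groupoid quantales. I*, J. Pure Appl. Algebra 219 (2015), 3089–3109; arXiv:1401.8116.
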